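# The query complexity of sampling under smoothness along the diffusion trajectory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study sampling from a density $\mu\propto e^{-f}$ on $\mathbb R^d$ with queries to $f$ and $\nabla f$, under the standard hypotheses of diffusion theory: $\mu$ has second moment at most $M$, and its score at time $t$ of the Ornstein–Uhlenbeck process is $L_t$-Lipschitz.

For every slowly varying profile $L_t$ between a constant and $d$, and $M$ at least a constant times $d$, we show that the query complexity at fixed accuracy is
$$\exp\Big(\Theta\Big(\int_0^\infty \min\{L_t,\,Me^{-2t}\}\,dt\Big)\Big).$$
For a constant profile $L$ we also determine the dependence on the accuracy $\varepsilon$. Up to a factor $\log^2(1/\varepsilon)$, the complexity is $\big(\frac ML\min\{1/\varepsilon,e^L\}\big)^{\Theta(L)}$. Thus the exponent $L$ in the algorithm of He, Lei, Shao and Zhang is necessary, but its polynomial dependence on $1/\varepsilon$ is not.

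The reason is structural. Uniformly Lipschitz scores and a second moment alone force a Poincaré inequality with constant $(e^LM)^{O(L)}$, and this is optimal up to the constant in the exponent. Finally, we show that smoothness along any diffusion with known Lipschitz drift yields a sampler, which answers a question of He and Zhang (COLT'25).

## 1 Introduction

Let $\mu\propto e^{-f}$ be a distribution on $\mathbb R^d$. A sampler may query $f$ and $\nabla f$, and must return a point whose law is within $\varepsilon$ of $\mu$ in total variation. Log-concavity or good isoperimetry makes this possible with polynomially many queries. Without them, one usually assumes that $\nabla f$ is $L$-Lipschitz and that the following holds.

**Assumption 1.** $\mathbb E_{\mu}|X|^2\le M$.

These hypotheses are too weak for efficient sampling. Ge, Lee and Risteski [GLR18] proved an exponential lower bound, and He and Zhang [HZ25] showed that the query complexity is $(LM/(d\varepsilon))^{\Theta(d)}$.

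The analysis of diffusion models, starting with works such as [CCL+23], uses a stronger smoothness hypothesis. Let $p_t$ be the density at time $t$ of the Ornstein–Uhlenbeck (OU) process $dX_t=-X_t\,dt+\sqrt2\,dB_t$ with $X_0\sim\mu$.

**Assumption 2.** For all $t\ge0$ and $x\in\mathbb R^d$, $\|\nabla^2\log p_t(x)\|\le L_t$.

This assumption helps even when only $f$ and $\nabla f$ are available. For a constant profile $L_t\equiv L$, Huang, Zou, Dong, Ma and Zhang [HZD+24] gave a quasi-polynomial sampler. Understanding the reach of that result was a stated motivation of [HZ25]. Its third open problem asks when a diffusion, OU or otherwise, preserves smoothness, and whether this leads to efficient algorithms.

He, Lei, Shao and Zhang [HLSZ25] then reduced the cost to $\mathrm{poly}(L,d)\,((Ld+M)/\varepsilon^2)^{O(L+1)}$. They also proved a Poincaré inequality under the extra hypothesis that $|X|$ is sub-Gaussian. Their method belongs to a family of criteria that bound mixing by the exponential of a curvature integrated along the diffusion [BB21, CE25].

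All these results are upper bounds, and we know of no lower bound that exploits the size of $L_t$ in Assumption 2. The instances of [HZ25] do not stay smooth along the trajectory. Lower bounds in terms of the log-Sobolev constant [ZS26] concern a class with no condition on the trajectory. It has therefore been open whether $L$ must appear in the exponent, whether high accuracy is possible, and whether the integrated curvature measures the difficulty of the problem or only that of one method. We answer these three questions.

### 1.1 Main results

Write $Q$ for the smallest worst-case expected number of queries of a sampler that has error at most $\varepsilon$ on every $\mu$ satisfying Assumptions 1 and 2. The letters $c,C$ denote positive universal constants, and $C_0$ is one large universal constant. Call a profile *regular* if
$$C_0\le L_t\le d\qquad\text{and}\qquad|\log L_t-\log L_s|\le\tfrac12|t-s|\qquad\text{for all }s,t\ge0 .$$

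**The query complexity for a general profile.** Define
$$\mathcal A(M)=\int_0^\infty\min\{L_t,\,Me^{-2t}\}\,dt .$$

**Theorem 1.** *For every regular profile, every $M\ge C_0d$ and every $\varepsilon\in(0,1/20]$,*
$$e^{c\,\mathcal A(M)}\le Q\le e^{C\,\mathcal A(M/\varepsilon)} .$$

Since $\mathcal A(M/\varepsilon)\le\mathcal A(M)/\varepsilon$, we get $\log Q=\Theta(\mathcal A(M))$ at fixed accuracy. In particular, polynomially many queries suffice exactly when $\mathcal A(M)=O(\log d)$. The upper bound refines [HLSZ25]. The lower bound is new, and it holds even if the oracle returns all derivatives of $f$. It shows that no algorithm improves on the integrated-curvature criteria beyond the constant in the exponent.

**The dependence on the accuracy.**

**Theorem 2.** *Let $L_t\equiv L$ with $C_0\le L\le d$, let $M\ge C_0d$ and $\varepsilon\in(0,1/20]$, and put $\varepsilon_*=\max\{\varepsilon,e^{-L}\}$. Then*
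$$\Big(\frac{M}{L\varepsilon_*}\Big)^{cL}\le Q\le\Big(\frac{M}{L\varepsilon_*}\Big)^{CL}\log^2\frac1\varepsilon .$$

The cost grows like $\varepsilon^{-\Theta(L)}$ until $\varepsilon$ reaches $e^{-L}$, and then essentially stops growing. For fixed $L$ this replaces the polynomial dependence on $1/\varepsilon$ in [HLSZ25] by $\log^2(1/\varepsilon)$. If only the target is assumed smooth, such a sampler is ruled out by [HZ25].

**Smoothness along the trajectory implies isoperimetry.**

**Theorem 3.** *If $\mu$ satisfies Assumptions 1 and 2 with $L_t\equiv L\ge1$, then its Poincaré constant is at most $(e^LM)^{CL}$. In the range of Theorem 2, the worst-case Poincaré constant is at least $(e^LM)^{cL}$.*

No tail condition is assumed. Exponential tails are instead a consequence, since they follow from any Poincaré inequality. So no heavy-tailed distribution has uniformly Lipschitz scores for all time. The conclusion cannot be strengthened to a log-Sobolev inequality: the density proportional to $e^{-\sqrt{1+x^2}}$ on $\mathbb R$ satisfies Assumption 2 with $L=1$.

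**Other diffusion processes.**

**Theorem 4.** *Let $\mu$ satisfy Assumption 1 and let $L\ge1$. Let $p_t$ be the density of $dX_t=b_t(X_t)\,dt+\sqrt2\,dB_t$ with $X_0\sim\mu$. Suppose that $b_t$ and $\nabla\log p_t$ are continuous on $[0,T]\times\mathbb R^d$ and $L$-Lipschitz in space. Suppose the algorithm knows $b$ and a law within $\varepsilon/4$ of $p_T$ in total variation. Then $e^{O(LT)}\mathrm{poly}(L,M,1/\varepsilon)$ queries suffice.*

### 1.2 Technical overview

#### 1.2.1 The lower bound

As in [GLR18, HZ25], we hide mass on a set that queries are unlikely to hit. Those works hide it in one ball. At a noise level where the ball competes with the background, the posterior is bimodal and the curvature is very large.

We spread the hidden mass over a fractal instead. We use Riesz products, the classical examples of singular doubling measures [BA56]. In $k$ coordinates, each additional scale shrinks the set carrying the mass by a factor $e^{-\Omega(k)}$. However, each noise level sees only a few scales, so the curvature stays $O(k)$. Hardness accumulates over the scales and curvature does not. Deleting the product wherever it lies below the background makes it invisible, and changes the density by a factor of at most three.

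#### 1.2.2 The upper bound

Conditionally on $X_T$, the law of $X_0$ has Poincaré constant $\exp(O(\int_0^TL_t\,dt))$. Together with a rejection step, this gives the upper bound of Theorem 1.

For Theorem 3 we must also prove a Poincaré inequality for $p_T$ at a time $T=O(L+\log M)$. The second moment only says that $p_T$ is polynomially close to a Gaussian. We show that this closeness improves itself. If the excess mass over the Gaussian is $e^{-v}$ at some time, it is $e^{-cv^2/L}$ shortly afterwards. This starts to gain at $v\approx L$, which explains the threshold $e^{-L}$ in Theorem 2.

After iterating, $p_T$ is comparable to a Gaussian on a large ball. A second argument shows that $-\log p_T$ is convex up to a Lipschitz error. The inward drift on the boundary of the ball therefore persists to infinity.

## 2 Preliminaries

**Notation.** We identify measures with their densities. Let $\varphi_r$ be the density of $\mathcal N(0,rI)$ and let $\gamma=\varphi_1$. For a function $w$, put $w_r=w*\varphi_r$. The Poincaré constant $C_P(\pi)$ is the smallest number with $\mathrm{Var}_\pi F\le C_P(\pi)\,\mathbb E_\pi|\nabla F|^2$ for all smooth $F$. Computation between queries is free.

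**The heat flow.** Put $t(r)=\frac12\log(1+r)$. Then $e^{t}X_{t}\sim\mu_r$ at $t=t(r)$, so Assumption 2 is equivalent to
$$(1+r)\,\|\nabla^2\log\mu_r\|\le L_{t(r)}\qquad(r\ge0).\tag{1}$$
The posterior $\mu^{r,y}(x)\propto\mu(x)\varphi_r(x-y)$ satisfies
$$\mathrm{Cov}(\mu^{r,y})=rI+r^2\nabla^2\log\mu_r(y).\tag{2}$$

**Gaussian concentration** [Mau91]. For Borel sets $E,E'$, we have $\gamma(E)\gamma(E')\le e^{-\mathrm{dist}(E,E')^2/4}$.

**Lemma 5.** *If $\nabla f$ is $L$-Lipschitz and Assumption 1 holds, then $d\le LM$, $\ \varphi_{1/(2L)}\le e^{2LM}\mu$, and $\mathrm{KL}(\mu\|\varphi_{1/(2L)})\le LM$.*

*Proof.* Normalize $f=-\log\mu$, and let $X\sim\mu$ have mean $m$. Integration by parts gives $\mathbb E\nabla f(X)=0$ and $\mathbb E\langle\nabla f(X),X\rangle=d$. Hence $d=\mathbb E\langle\nabla f(X)-\nabla f(m),X-m\rangle\le LM$.

Average the inequality $f(x)\le f(X)+\langle\nabla f(X),x-X\rangle+\frac L2|x-X|^2$ over $X$. This gives $f(x)\le\mathbb Ef(X)-d+L|x|^2+LM$. The entropy $\mathbb Ef(X)$ is at most $\frac d2\log\frac{2\pi eM}{d}$. Therefore $\log(\varphi_{1/(2L)}/\mu)\le\frac d2\log\frac{2LM}{ed}+LM\le2LM$.

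Finally, integrating the quadratic upper bound for $f$ around any point gives $\mu\le(L/2\pi)^{d/2}$. So $\log(\mu/\varphi_{1/(2L)})\le L|x|^2$. ∎

**Lemma 6.** *If $w>0$ is $C^2$ and $\|\nabla^2w\|\le Aw$ everywhere, then $\|\nabla^2\log w\|\le2A$.*

*Proof.* Along any unit-speed line, $(w'+\sqrt Aw)'\le\sqrt A\,(w'+\sqrt Aw)$. If $w'+\sqrt Aw$ were negative at a point, it would stay below that negative value, and $w$ would become negative. Hence $|\nabla w|\le\sqrt Aw$, and the claim follows. ∎

## 3 The lower bound

One construction gives both lower bounds. *Case A* is Theorem 1 and *Case B* is Theorem 2. We fix small universal constants $c_0,c_1$ below, and then take $C_0$ large in terms of them.

Let $t_j=j\log3$ and $k_j=\lfloor c_0L_{t_j}\rfloor$. In Case A set $J=0$. In Case B all the $k_j$ are equal, and we set
$$J=\min\Big\{k_0,\ \Big\lfloor\log_2\frac1{12\varepsilon}\Big\rfloor\Big\}.$$
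Let $n$ be the largest integer with $9^n\max_{j<n}k_j\le c_12^JM$. Put
$$k=\max_{j<n}k_j,\qquad N=\sum_{j<n}k_j,\qquad P=2\pi\,3^{n-1},\qquad S=P^2 .$$
For large $C_0$ we have $n\ge1000$, $k_j\ge1000$ and $S\ge2^J$.

We work in $\mathbb R^k$. The other $d-k$ coordinates are independent standard Gaussians. They satisfy Assumption 2 with constant $1$ and add at most $d$ to the second moment.

### 3.1 The base instance

The base instance is proportional to $B\varphi_S$. In Case A, $B=1$. In Case B we add a heavy peak, together with components at all intermediate widths:
$$B=1+\sum_{j=0}^Jq_j,\qquad q_j(x)=m_j(1+2^j)^{k/2}e^{-|x|^2/(2s_j)},\qquad s_j=2^{-j}S .$$
Here $m_j=1$ for $j<J$ and $m_J=2^J$. The measure $q_j\varphi_S$ is a centered Gaussian of mass $m_j$ and coordinate variance at most $s_j$. So in both cases
$$2^J\le\int B\varphi_S\le2^{J+1},\qquad\int|x|^2B\varphi_S\le4kS.\tag{3}$$

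**Lemma 7.** *In Case B, $\|\nabla^2B_r\|\le\frac{42k}{1+r}B_r$ for all $r\ge0$.*

*Proof.* Write $q_j=\kappa_j\varphi_{s_j}$. Since $J\le k$, we have $1\le\kappa_j/(2\pi S)^{k/2}\le4^k$. Also $B_r=1+\sum_j\kappa_j\varphi_{s_j+r}$. Fix $j$ and put $s=s_j+r\ge1+r$.

We claim that $\kappa_j\varphi_{2s}\le8^kB_r$. If $2s>S+r$, then $\kappa_j\varphi_{2s}\le4^k$. Otherwise some $i$ satisfies $2s\le s_i+r\le4s$, and then $\kappa_j\varphi_{2s}\le4^k2^{k/2}\kappa_i\varphi_{s_i+r}$. This proves the claim.

At a point $y$, put $\tau=|y|^2/s$. Then
$$\|\nabla^2\varphi_s\|\le\frac{1+\tau}{s}\varphi_s,\qquad\kappa_j\varphi_s=2^{k/2}e^{-\tau/4}\kappa_j\varphi_{2s}\le16^ke^{-\tau/4}B_r .$$
If $\tau>40k$, this gives $(1+\tau)\kappa_j\varphi_s\le B_r/(k+1)$, and there are at most $k+1$ such terms. The terms with $\tau\le40k$ contribute at most $(1+40k)B_r$ to $\sum_j(1+\tau)\kappa_j\varphi_s$. ∎

### 3.2 Perturbing the base instance

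For $1\le i\le k$, let $I_i=\{j<n:k_j\ge i\}$ and
$$u_i(x)=\prod_{j\in I_i}\Big(1+\tfrac12\cos(3^{-j}x)\Big).$$
These functions are $P$-periodic, and $\sum_i|I_i|=N$. A sum $\sum_j\epsilon_j3^{-j}$ with integers $|\epsilon_j|\le2$ vanishes only if every $\epsilon_j$ does. Hence $u_i$, and each of its subproducts, has mean one over a period.

For $|z|\le\frac12$ we have $\sqrt{1+z}\le1+z/2-z^2/16$. Therefore
$$\sqrt{1+\tfrac12\cos\theta}\le\tfrac{127}{128}+\tfrac14\cos\theta-\tfrac1{128}\cos2\theta .$$
Expanding the product of these bounds gives
$$\frac1P\int_0^P\sqrt{u_i}\le e^{-|I_i|/128}.\tag{4}$$
By Poisson summation, the $P$-periodization of the one-dimensional $\varphi_s$ lies within a factor $1\pm10^{-8}$ of $1/P$ whenever $s\ge P^2$. We call this the *periodization bound*.

For a shift $v\in[0,P)^k$, define
$$U^v(x)=\frac1{Z_v}\prod_{i=1}^ku_i(x_i-v_i),\qquad H_v=\{U^v\ge1\},$$
where $Z_v$ is chosen so that $\int U^v\varphi_S=1$. The periodization bound gives $Z_v\ge(1-10^{-8})^k$.

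Fix a smooth convex function $\chi$ with $\chi=0$ on $[0,1]$ and $\chi'=1$ on $[2,\infty)$. The perturbed instance is
$$\mu^v\propto w\,\varphi_S,\qquad w=B+\chi(U^v).$$
Its potential $-\log(w\varphi_S)$ equals the base potential on the open set $H_v^c$. Since $B\ge1$ and $(z-2)_+\le\chi(z)\le z$,
$$\tfrac13(B+U^v)\le w\le B+U^v.\tag{5}$$

### 3.3 Properties of the perturbed distributions

**Lemma 8.** *For uniform $v$ and any fixed $x$, $\Pr[x\in H_v]\le e^{-N/200}$. For every $v$, $\mu^v(H_v)\ge2^{-J}/6$. If $c_1$ is small, the base instance and all perturbed instances satisfy Assumption 1.*

*Proof.* Use (4), the periodization bound and $N\ge k$. They show that both $\mathbb E_v\sqrt{U^v(x)}$ and $\int\sqrt{U^v}\varphi_S$ are at most $e^{-N/200}$. Markov's inequality gives the first claim.

Next, $\chi(z)\ge z-\sqrt{2z}$, so $\int\chi(U^v)\varphi_S\ge1/2$. This mass lies in $H_v$. By (3), the total mass $\int w\varphi_S$ lies between $2^J$ and $3\cdot2^J$. This gives the second claim.

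In one dimension, $x^2\varphi_S\le CS\varphi_{2S}$. By the periodization bound, the product measure $U^v\varphi_S$ has second moment at most $CkS$. By (3), each instance on $\mathbb R^d$ has second moment at most $CkS2^{-J}+d\le C'c_1M+d\le M$. ∎

The next lemma shows that a given noise level sees only nearby scales.

**Lemma 9.** *Let $r\ge1$, $j_0=\lfloor\log_9r\rfloor$ and $a_i=\sum_{j\in I_i}3^{-|j-j_0|}\le2$. For any $y\in\mathbb R$, a random variable $\xi$ with density proportional to $u_i(x)\varphi_r(x-y)$ satisfies*
$$|\mathbb E\xi-y|\le Ca_i\sqrt r,\qquad\mathbb E(\xi-y)^2\le Cr .$$

*Proof.* Write $u_i=u^{\rm c}u^{\rm f}$, where $u^{\rm c}$ contains the coarse factors $j>j_0$ and $u^{\rm f}$ the remaining fine factors. Then $|(\log u^{\rm c})'|\le3a_i/\sqrt r$. For $m=0,1,2$ put
$$F_m(x)=(x-y)^m\,\frac{u^{\rm c}(x)}{u^{\rm c}(y)}\,\varphi_r(x-y).$$
The bound on $(\log u^{\rm c})'$ gives $|\int F_1|\le Ca_i\sqrt r$ and $\int F_2\le Cr$. It also gives $\int|F_m'|\le Cr^{(m-1)/2}$ for $m=1,2$.

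The function $u^{\rm f}$ is either constant, or periodic with mean one and period $P'\le2\pi\min\{a_i,1\}\sqrt r$. So $u^{\rm f}-1$ has a primitive bounded by $P'$. Integration by parts gives $|\int(u^{\rm f}-1)F_m|\le P'\int|F_m'|$. Hence $|\int u^{\rm f}F_1|\le Ca_i\sqrt r$ and $\int u^{\rm f}F_2\le Cr$.

Finally, whole periods of $u^{\rm f}$ cover at least half of $[y,y+2\pi\sqrt r]$, and $F_0\ge c/\sqrt r$ on that interval. So $\int u^{\rm f}F_0\ge c$. Dividing by this integral proves the lemma. ∎

**Lemma 10.** *If $c_0$ is small, the base instance and all perturbed instances satisfy Assumption 2.*

*Proof.* Write $U=U^v$ and $\lambda(r)=1+c_0L_{t(r)}$. Let $j_0=\lfloor\log_9\max\{r,1\}\rfloor$. Regularity gives $k_j\le3\cdot3^{|j-j_0|/2}\lambda(r)$, and so
$$\sum_jk_j3^{-|j-j_0|}\le C\lambda(r).\tag{6}$$
We first show that
$$\|\nabla^2w_r\|\le\frac{C\lambda(r)}{1+r}\,w_r\qquad(r\ge0),\tag{7}$$
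with $C$ independent of $c_0$. By Lemma 7, this holds with $B$ in place of $w$.

*Small $r$.* By (6), $|\nabla\log U|^2\le\sum_i\big(\sum_{j\in I_i}3^{-j}\big)^2\le C\lambda(0)$. The matrix $\nabla^2\log U$ is diagonal with bounded entries. Also $0\le\chi'\le1$, and $\chi''$ is bounded and supported on $[1,2]$. Hence $\|\nabla^2\chi(U)\|\le C\lambda(0)U$. With (5), this gives (7) at $r=0$. Convolving with $\varphi_r$ gives (7) for $r\le1$.

*Large $r$.* Let $r\ge1$, and fix a point $y$ and a unit vector $\theta$. The functional
$$\mathcal M(w)=\int\langle\theta,x-y\rangle^2w(x)\varphi_r(x-y)\,dx=r^2\partial_\theta^2w_r(y)+r\,w_r(y)$$
is linear and monotone in $w$. The measure $U(x)\varphi_r(x-y)$ is a product, so Lemma 9 and (6) give
$$\frac{\mathcal M(U)}{U_r(y)}\le Cr+Cr\sum_ia_i^2\le C\lambda(r)\,r .$$
By (7) for $B$, also $\mathcal M(B)\le C\lambda(r)rB_r(y)$. Now (5) gives $0\le\mathcal M(w)\le C\lambda(r)rw_r(y)$, which implies (7).

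*The Gaussian envelope.* With $r'=rS/(r+S)$,
$$(w\varphi_S)_r(y)=\varphi_{S+r}(y)\;w_{r'}\Big(\frac{S}{S+r}\,y\Big).$$
Put $z=(1+r)/(1+r')$. Then $1\le z\le(S+r)/S$, and regularity gives $\lambda(r')\le z^{1/4}\lambda(r)$. By (7) and Lemma 6,
$$(1+r)\|\nabla^2\log(w\varphi_S)_r\|\le1+C\Big(\frac S{S+r}\Big)^2z^{5/4}\lambda(r)\le1+C+Cc_0L_{t(r)} .$$
This is at most $L_{t(r)}$ for small $c_0$ and large $C_0$, which proves (1). The same calculation applies to $B\varphi_S$. ∎

### 3.4 Proof of the lower bounds

Fix a correct sampler that makes at most $Q$ queries in expectation, and run it on the base instance. Its queries and its output are independent of $v$. By Lemma 8, for uniform $v$, one of these points lies in $H_v$ with probability at most $(Q+1)e^{-N/200}$.

If none does, the run on $\mu^v$ with the same random seed is identical, so its output is outside $H_v$. But correctness requires the output on $\mu^v$ to lie in $H_v$ with probability at least $2^{-J}/6-\varepsilon\ge2^{-J}/12$. Therefore
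$$Q+1\ge\tfrac1{12}\,2^{-J}e^{N/200}.$$

In Case A, regularity gives $\int_0^{t_n}L_t\,dt\le CN$. Maximality of $n$ gives $\int_{t_n}^\infty Me^{-2t}dt=M9^{-n}/2\le Ck\le CN$. So $N\ge c\mathcal A(M)$, which proves the lower bound of Theorem 1.

In Case B, $N=kn$, $J\le k$ and $n\ge1000$, so $Q\ge e^{kn/400}$. Here $k\ge cL$ and $n\ge c\log(2^JM/k)$. Also $2^J\ge\min\{2^k,1/(24\varepsilon)\}\ge\varepsilon_*^{-c}/24$. This proves the lower bound of Theorem 2. ∎

## 4 The upper bound

### 4.1 The Poincaré constant of a posterior

The following lemma is a version of the integrated-curvature estimates in [BB21, CE25, HLSZ25].

**Lemma 11.** *Let $dX_t=b_t(X_t)\,dt+\sqrt2\,dB_t$ have densities $p_t$. Suppose that $b_t$ and $\nabla\log p_t$ are jointly continuous, with spatial Lipschitz constants bounded by continuous functions $\ell_t$ and $L_t$. Then for almost every $y$, the law of $X_0$ given $X_T=y$ has Poincaré constant at most $2T\exp\big(2\int_0^T(\ell_t+2L_t)\,dt\big)$.*

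*Proof.* By time reversal [HP86], this law is the time-$T$ law of the diffusion started at $y$ with noise $\sqrt2\,dB_s$ and drift $-b_{T-s}+2\nabla\log p_{T-s}$.

Consider its Euler scheme with step $\tau$. A drift step multiplies the Poincaré constant by at most $(1+\tau(\ell_t+2L_t))^2$. Adding independent Gaussian noise increases it by at most $2\tau$. The initial constant is zero. Let $\tau\to0$, and use that Poincaré inequalities pass to weak limits. ∎

For the OU process with a continuous profile $L_t\ge1$, the lemma and continuity in $y$ give
$$C_P(\mu^{r,y})\le\exp\Big(8\int_0^{t(r)}L_t\,dt\Big)\qquad\text{for all }y.\tag{8}$$

### 4.2 Sampling under a Poincaré inequality

We use the proximal sampler [LST21, CCSW22]. We include its short analysis because we need to allow an arbitrary known term in the potential.

**Lemma 12.** *Let $\nabla f$ be $L$-Lipschitz and let $\zeta$ be a known continuous function. Let $\pi\propto e^{-f-\zeta}$ satisfy $C_P(\pi)\le K$, and suppose we know a law $\pi_0\le W\pi$. Then $\pi$ can be sampled to accuracy $\varepsilon\le1/2$ with $O((1+KL)D^2)$ expected queries, where $D=d+\log(W(1+KL)/\varepsilon)$.*

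*Proof.* Let $\tau=1/(C_2LD)$ for a large constant $C_2$. From a point $X$, the ideal chain draws $Y\sim\mathcal N(X,\tau I)$ and then $X'\sim\pi^{\tau,Y}$. It is reversible with respect to $\pi$.

*Mixing.* Let $F\in L^2(\pi)$ have mean zero. Put $F_1(y)=\int F\,d\pi^{\tau,y}$ and $F_2=F_1*\varphi_\tau$, so that $F_2$ is the transition operator applied to $F$. Differentiating the Gaussian kernel gives $|\nabla F_2(x)|^2\le\mathrm{Var}(F_1(Y)\mid X=x)/\tau$. Hence
$$\|F_2\|_2^2\le K\,\mathbb E_\pi|\nabla F_2|^2\le\frac K\tau\big(\|F\|_2^2-\|F_2\|_2^2\big).$$
So each step divides the $\chi^2$-divergence by at least $1+\tau/K$. After $n=\lceil(1+K/\tau)\log(W/\varepsilon^2)\rceil$ steps, the error is at most $\varepsilon/2$.

*Implementation.* We draw from $\pi^{\tau,y}$ conditioned on the ball $|x-y|^2\le1/L$. On this ball, propose $x$ with density proportional to $e^{-\zeta(x)-\langle\nabla f(y),x\rangle}\varphi_\tau(x-y)$. Accept it with probability
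$$\exp\big(-f(x)+f(y)+\langle\nabla f(y),x-y\rangle-\tfrac12\big)\in[e^{-1},1].$$
This costs $O(1)$ expected queries per step.

In the ideal chain, the law of $(Y,X')$ is at most $W$ times its stationary law. Under the stationary law, $Y-X'\sim\mathcal N(0,\tau I)$. So the conditioning changes the output by at most
$$nW\Pr[\chi^2_d>C_2D]\le nW2^{d/2}e^{-C_2D/4}\le\varepsilon/2.\qquad∎$$

### 4.3 Proof of the upper bound in Theorem 1

The function $L_te^{2t}$ is increasing, so we can define $T\ge1$ by $L_Te^{2T}=M/\varepsilon$. Then
$$\mathcal A:=\mathcal A(M/\varepsilon)=\int_0^TL_t\,dt+\frac{L_T}2,\qquad\log\frac M\varepsilon\le4\mathcal A .$$

Let $r=e^{2T}-1$ and $\pi=\mu^{r,0}\propto\mu\,e^{-|x|^2/(2r)}$. By (8), $C_P(\pi)\le e^{8\mathcal A}$. By Lemma 5, the centered Gaussian of precision $2L_0+1/r$ is at most $e^{3L_0M}\pi$. Since $L_0\le d\le M$, Lemma 12 samples $\pi$ to any accuracy $e^{-O(\mathcal A)}$ with $e^{O(\mathcal A)}$ queries.

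Put $R^2=2M/\varepsilon$. Accept a sample $x$ from $\pi$ with probability $\mathbf 1_{|x|\le R}\,e^{(|x|^2-R^2)/(2r)}$. An accepted point has the law of $\mu$ conditioned on $|x|\le R$, which is within $\varepsilon/2$ of $\mu$.

The acceptance probability is at least $p=\frac12e^{-R^2/(2r)}\ge\frac12e^{-2L_T}$. Using samples of accuracy $\varepsilon p/8$ adds at most $\varepsilon/2$ to the error, and at most $2/p$ trials are needed in expectation. The total cost is $e^{O(\mathcal A)}$. ∎

### 4.4 Proof of Theorem 4

Let $\mathcal K(x,y)$ be the transition density from time $0$ to time $T$. It is positive, continuous and known. Put $q(y)=\int\varphi_{1/(2L)}(x)\mathcal K(x,y)\,dx$.

Draw $y$ from the known approximation of $p_T$. At the cost of an error $\varepsilon/4$, we may assume $y\sim p_T$. Then a sample from $\pi=\mu\,\mathcal K(\cdot,y)/p_T(y)$ has law $\mu$. By Lemma 11, $C_P(\pi)\le e^{8LT}$.

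By Lemma 5, the known law $\pi_0=\varphi_{1/(2L)}\mathcal K(\cdot,y)/q(y)$ satisfies $\pi_0\le e^{2LM}\frac{p_T(y)}{q(y)}\pi$. Lemma 5 and data processing also give $\mathbb E\log_+(p_T/q)\le\mathrm{KL}(p_T\|q)+1\le LM+1$. So with probability at least $1-\varepsilon/4$ we may take $\log W=2LM+4(LM+1)/\varepsilon$. Apply Lemma 12 with $\zeta=-\log\mathcal K(\cdot,y)$ and accuracy $\varepsilon/2$. ∎

## 5 The Poincaré inequality

In this section $L_t\equiv L\ge1$ and $\beta=L+1$. Translating $\mu$ to have mean zero preserves both assumptions, so we assume $\mathbb EX=0$. By (1) and (2),
$$\mathrm{Cov}(\mu^{r,y})\preceq\beta rI\qquad\text{for all }r>0,\ y\in\mathbb R^d.\tag{9}$$

Let $Z\sim\gamma$ be independent of $X$. The law of $X/\sqrt r+Z$ is $h_r\gamma$, where
$$h_r(z)=\mathbb E\exp\Big(\frac{\langle z,X\rangle}{\sqrt r}-\frac{|X|^2}{2r}\Big).$$
In this section subscripts are indices and do not denote convolution. For $r\ge M$ we use three facts.

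**(a)** The function $g=\log h_r$ is convex, and $\nabla^2g\preceq\beta I$ by (9). Jensen's inequality gives $g\ge-1/2$ everywhere. Evaluating $g$ at $z-\nabla g(z)/\beta$ then gives $|\nabla g|^2\le2\beta(g+1/2)$. In particular,
$$|\nabla g|\le2\sqrt\beta\qquad\text{on }\{h_r\le4\}.$$

**(b)** $\int|h_r-1|\,d\gamma\le\sqrt{M/r}$, because $\mathrm{TV}(\mathcal N(x,I),\gamma)\le|x|/2$.

**(c)** For $0<a<1$ let $T_aF(z)=\mathbb EF(az+\sqrt{1-a^2}Z)$. Then $h_{r/a^2}=T_ah_r$.

### 5.1 The excess mass improves itself

Fix a convex $C^2$ function $\psi$ with $\psi=0$ on $[0,3]$, $\psi'=1$ on $[4,\infty)$ and $\psi''\le2$. Then $0\le x-\psi(x)\le4$. Define the excess mass
$$\delta(r)=\int\psi(h_r)\,d\gamma .$$
By (b), both $\delta(r)$ and $\gamma(h_r\ge3)$ are at most $\sqrt{M/r}$.

The next lemma is the main step. It uses the logarithmic semiconvexity created by $T_a$, a property also exploited in [EL18].

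**Lemma 13.** *Let $r\ge M$, $v\ge10$ and $\delta(r)\le e^{-v}$. Then*
$$\gamma(h_s\ge3)\le4e^{-v^2/(1600\beta)}\ \text{ for all }s\ge v^2r,\qquad\text{and}\qquad\delta(v^2r)\le512\beta\,e^{-v^2/(3200\beta)}.$$

*Proof.* Let $a=\sqrt{r/s}\le1/v$. Split $h_s=A+G$, where
$$A=T_a\big(h_r-\psi(h_r)\big),\qquad G=T_a\psi(h_r).$$
The function $h_r-\psi(h_r)$ takes values in $[0,4]$, so $|\nabla A|\le\frac{4a}{\sqrt{2\pi(1-a^2)}}\le2a$. Unless $G\equiv0$, the function $\log G+\frac{a^2|z|^2}{2(1-a^2)}$ is a log-Laplace transform. Hence $\nabla^2\log G\succeq-2a^2I$.

By Markov's inequality, the set $E=\{A\le2,\ G\le4e^{-v}\}$ has $\gamma(E)\ge1/4$. We claim that $E$ is at distance at least $v/(20\sqrt\beta)$ from $\{h_s\ge3\}$.

Suppose instead that $z_0\in E$, $h_s(z_1)\ge3$ and $\ell=|z_1-z_0|<v/(20\sqrt\beta)$. Then $a\ell\le1/4$, so $A\le5/2$ on the segment $[z_0,z_1]$. Thus $G(z_1)\ge1/2>G(z_0)$, and some point $z_*$ of the segment has $G(z_*)=1/2$.

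At $z_*$ we have $h_s\le3$. By (a), $|\nabla G(z_*)|\le6\sqrt\beta+2a\le7\sqrt\beta$. Semiconvexity of $\log G$ now gives
$$\log4-v\ \ge\ \log G(z_0)\ \ge\ -\log2-14\sqrt\beta\,\ell-a^2\ell^2 .$$
This implies $v\le\log8+0.7v+1/16$, which contradicts $v\ge10$. The claim and Gaussian concentration prove the first bound.

For the second bound, differentiate along the OU semigroup and integrate by parts:
$$-\frac{d\delta(s)}{d\log s}=\frac12\int\psi''(h_s)|\nabla h_s|^2d\gamma\le64\beta\,\gamma(h_s\ge3).$$
This is justified because $\int h_s\,d\gamma=1$, the function $x-\psi(x)$ is constant for $x\ge4$, and the first two derivatives of $h_s$ are bounded on $\{h_s\le4\}$.

For $s\ge v^2r$, the geometric mean of our two bounds on $\gamma(h_s\ge3)$ is $2e^{-v^2/(3200\beta)}(M/s)^{1/4}$. Integrate this against $ds/s$, and use $\delta(\infty)=0$. ∎

**Lemma 14.** *Let $R=20d\beta^2$. There is an $r_*$ with $M\le r_*\le M(de^\beta)^C$ such that $h_{r_*}<3$ on the ball $\{|z|\le R\}$.*

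*Proof.* Put $x_j=2^{2^j}$ and $v_j=6400\beta x_j$. Let $r_0=Me^{2v_0}$ and $r_{j+1}=v_j^2r_j$. Then $\delta(r_0)\le e^{-v_0}$. If $\delta(r_j)\le e^{-v_j}$, Lemma 13 gives
$$\delta(r_{j+1})\le512\beta e^{-2v_{j+1}}\le e^{-v_{j+1}}.$$

Let $i$ be the first index with $x_i\ge R$, and set $r_*=r_{i+1}$. Lemma 13 gives $\gamma(h_{r_*}\ge3)<e^{-R^2}$. The set $\{h_{r_*}<3\}$ is convex. If it missed a point of the ball, its complement would contain a half-space of Gaussian measure at least $\Pr[\mathcal N(0,1)\ge R]\ge e^{-R^2}$. So it contains the ball.

It remains to bound $r_*$. We have $\prod_{j\le i}x_j\le x_i^2\le R^4$, so
$$r_*\le Me^{2v_0}(6400\beta)^{2(i+1)}R^8 .$$
Since $i=O(\log\log R)$,
$$2(i+1)\log(6400\beta)\le(i+1)^2+\log^2(6400\beta)=O(\log d+\beta).\qquad∎$$

### 5.2 Convexity up to a Lipschitz error

**Lemma 15.** *For any $r>0$, the potential $V(z)=|z|^2/2-\log h_r(z)$ satisfies*
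$$\langle\nabla V(z)-\nabla V(z'),\,z-z'\rangle\ge-8d\beta^2|z-z'|\qquad\text{for all }z,z'.$$

*Proof.* Condition (9) is invariant under rescaling $X$, so we may take $r=1$. For $s>0$ define
$$\Lambda_s(\theta)=\log\mathbb Ee^{\langle\theta,X\rangle-|X|^2/(2s)},\qquad\Phi_s(m)=\Lambda_s^*(m)-\frac{|m|^2}{2s},$$
where $*$ denotes the Legendre transform. This is the scale-dependent effective potential of renormalization theory [Wet93].

Since $\mu$ has full support, $\nabla\Lambda_s$ is a diffeomorphism of $\mathbb R^d$ and $\Phi_s$ is smooth. The envelope theorem gives $\partial_s\Phi_s(m)=-\mathrm{tr}\,\Sigma/(2s^2)$, where $\Sigma$ is the covariance of the posterior $\mu^{s,y}$ with mean $m$. By (9),
$$\Phi_s\le\Phi_1\le\Phi_s+\tfrac12d\beta\log s\qquad(s\ge1).$$

Fix $m$ and a unit vector $e$, and put $D(\ell)=(\Phi_1(m+\ell e)-\Phi_1(m))/\ell$. For $\ell\ge1$, apply midpoint convexity of $\Phi_s+|\cdot|^2/(2s)$ to the segment $[m,m+2\ell e]$, with $s=\ell^2$. Combined with the last display, this gives
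$$D(\ell)\le D(2\ell)+\frac{d\beta\log\ell+1/2}{\ell}.$$
For $0<\ell\le2$, convexity of $\Phi_1+|\cdot|^2/2$ gives $\langle\nabla\Phi_1(m),e\rangle\le D(\ell)+1$. Summing over dyadic lengths, we obtain for every $\ell>0$
$$\langle\nabla\Phi_1(m),e\rangle\le D(\ell)+1+\sum_{j\ge0}\frac{d\beta(j+1)\log2+1/2}{2^j}\le D(\ell)+4d\beta .$$

Apply this from $m$ towards $m'$ and from $m'$ towards $m$, and add:
$$\langle\nabla\Phi_1(m)-\nabla\Phi_1(m'),\,m-m'\rangle\ge-8d\beta|m-m'| .$$
Now take $m=\nabla\Lambda_1(z)$ and $m'=\nabla\Lambda_1(z')$. Then $\nabla\Phi_1(m)=z-m=\nabla V(z)$, and $|m-m'|\le\beta|z-z'|$. Replacing $m-m'$ by $z-z'$ in the inner product adds $|\nabla V(z)-\nabla V(z')|^2\ge0$. ∎

### 5.3 Proofs of Theorems 2 and 3

*The Poincaré inequality.* Let $h=h_{r_*}$, $\nu=h\gamma$ and $V=|z|^2/2-\log h$. Let $\mathcal B$ be the ball of radius $R$. We first show that $C_P(\nu)\le11$, by a drift argument of the type in [BBCG08].

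By Lemma 14 and (a), on $\mathcal B$ we have $e^{-1/2}\le h\le3$ and $|\nabla\log h|\le2\sqrt\beta$. For $|z|>R$, Lemma 15 with $z'=Rz/|z|$ gives
$$\langle\nabla V(z),z/|z|\rangle\ge R-2\sqrt\beta-8d\beta^2\ge R/2 .$$
The vector field $e(z)=z/\max\{|z|,R\}$ satisfies $|e|\le1$ and $\mathrm{div}\,e\le1$. On $\mathcal B$ it satisfies $\langle\nabla V,e\rangle\ge-2\sqrt\beta$.

Let $F$ be smooth and bounded, with bounded gradient and $\int_{\mathcal B}F\,d\gamma=0$. Put $\mathcal E=\int|\nabla F|^2d\nu$. Integration by parts gives
$$\int F^2\big(\langle\nabla V,e\rangle-\mathrm{div}\,e\big)\,d\nu=2\int F\langle\nabla F,e\rangle\,d\nu\le\int F^2d\nu+\mathcal E .$$
Since $R/2-2\ge2\sqrt\beta+2$, it follows that
$$\int_{\mathcal B^c}F^2d\nu\le\int_{\mathcal B}F^2d\nu+\mathcal E .$$
The restriction of $\gamma$ to a convex set has Poincaré constant at most $1$. So $\int_{\mathcal B}F^2d\nu\le3e^{1/2}\mathcal E\le5\mathcal E$, and $\mathrm{Var}_\nu F\le11\mathcal E$.

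Now let $F$ be a test function for $\mu$. Put $Y=X/\sqrt{r_*}+Z\sim\nu$ and $F_1(y)=\mathbb E[F(X)\mid Y=y]$. By (9),
$$|\nabla F_1(y)|^2=\big|\mathrm{Cov}\big(F(X),X/\sqrt{r_*}\mid Y=y\big)\big|^2\le\beta\,\mathrm{Var}(F(X)\mid Y=y).$$
The law of total variance and (8) give
$$\mathrm{Var}_\mu F\le(1+11\beta)\,\mathbb E\,\mathrm{Var}(F(X)\mid Y)\le(1+11\beta)(1+r_*)^{4L}\,\mathbb E_\mu|\nabla F|^2 .$$
Since $1\le d\le LM$, Lemma 14 gives $1+r_*\le(e^LM)^C$. Hence $C_P(\mu)\le(e^LM)^{CL}$.

*The upper bound in Theorem 2.* For a constant profile, $\mathcal A(M/\varepsilon)=\frac L2\big(1+\log\frac M{L\varepsilon}\big)$. So Theorem 1 covers $\varepsilon\ge e^{-L}$.

For smaller $\varepsilon$, apply Lemma 12 to $\mu$ itself, with the start from Lemma 5. It uses $(e^LM)^{O(L)}\log^2(1/\varepsilon)$ queries, and $e^LM\le(e^LM/L)^2$.

*Optimality in Theorem 3.* Let $K$ be the worst-case Poincaré constant. At $\varepsilon=e^{-L}$, Lemma 12 uses $O\big((1+KL)(LM+\log(1+KL))^2\big)$ queries. Theorem 2 says that at least $(e^LM/L)^{cL}$ are needed. For $L\ge C_0$, this forces $K\ge(e^LM)^{c'L}$. ∎

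## 6 Conclusion and open problems

Under smoothness along the OU trajectory, the logarithm of the query complexity is the integrated curvature, up to a constant factor. For a constant profile, the hypothesis also contains a Poincaré inequality. At high accuracy, the ordinary proximal sampler therefore attains the optimal order of the exponent, and simulating the reverse diffusion cannot improve that order.

Our bounds do not identify the constant in the exponent.

**Problem 1.** For a constant profile $L$ and $M=\Theta(d)$, is the complexity at fixed accuracy $d^{\,\alpha(L)+o(1)}$, and does $\alpha(L)/L$ converge as $L\to\infty$?

We determined the dependence on $\varepsilon$ only for constant profiles, and our lower bound requires $L_t\le d$.

**Problem 2.** Determine the joint dependence on the accuracy and on an arbitrary profile, including profiles that exceed $d$ or vary quickly.

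## References

- [BA56] A. Beurling and L. Ahlfors. The boundary correspondence under quasiconformal mappings. *Acta Math.*, 1956.
- [BB21] R. Bauerschmidt and T. Bodineau. Log-Sobolev inequality for the continuum sine-Gordon model. *Comm. Pure Appl. Math.*, 2021.
- [BBCG08] D. Bakry, F. Barthe, P. Cattiaux and A. Guillin. A simple proof of the Poincaré inequality for a large class of probability measures. *Electron. Commun. Probab.*, 2008.
- [CCL+23] S. Chen, S. Chewi, J. Li, Y. Li, A. Salim and A. Zhang. Sampling is as easy as learning the score. *ICLR*, 2023.
- [CCSW22] Y. Chen, S. Chewi, A. Salim and A. Wibisono. Improved analysis for a proximal algorithm for sampling. *COLT*, 2022.
- [CE25] Y. Chen and R. Eldan. Localization schemes: a framework for proving mixing bounds for Markov chains. *Duke Math. J.*, 2025.
- [EL18] R. Eldan and J. R. Lee. Regularization under diffusion and anticoncentration of the information content. *Duke Math. J.*, 2018.
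- [GLR18] R. Ge, H. Lee and A. Risteski. Beyond log-concavity: provable guarantees for sampling multi-modal distributions using simulated tempering Langevin Monte Carlo. *NeurIPS*, 2018.
- [HLSZ25] Y. He, Z. Lei, J. Shao and C. Zhang. Improved sampling algorithms and functional inequalities for non-log-concave distributions. arXiv:2507.11236.
- [HP86] U. Haussmann and É. Pardoux. Time reversal of diffusions. *Ann. Probab.*, 1986.
- [HZ25] Y. He and C. Zhang. On the query complexity of sampling from non-log-concave distributions. *COLT*, 2025.
- [HZD+24] X. Huang, D. Zou, H. Dong, Y.-A. Ma and T. Zhang. Faster sampling without isoperimetry via diffusion-based Monte Carlo. *COLT*, 2024.
- [LST21] Y. T. Lee, R. Shen and K. Tian. Structured logconcave sampling with a restricted Gaussian oracle. *COLT*, 2021.
- [Mau91] B. Maurey. Some deviation inequalities. *Geom. Funct. Anal.*, 1991.
- [Wet93] C. Wetterich. Exact evolution equation for the effective potential. *Phys. Lett. B*, 1993.
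- [ZS26] H. Zhou and T. Suzuki. Towards the query complexity of sampling under strong log-concavity and log-Sobolev inequalities. arXiv:2611.05813.
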